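\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{nota}{Notation}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of the semi-classical limit from the massive Klein-Gordon-Maxwell system to the relativistic Euler-Maxwell system}
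\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salvi's theorem on the monokinetic semi-classical limit of the massive Klein-Gordon-Maxwell equations. The modulated energy estimate follows from one multiplier identity for the covariant derivative shifted by the fluid velocity. The strong convergence of the density follows from Gauss's law at each fixed time, with one test function and no compactness. This argument also gives a rate and removes the convergence assumption on the initial density. The limiting relativistic Euler-Maxwell equations are solved as a symmetric hyperbolic system.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limit $\eps\to0$ of the massive Klein-Gordon-Maxwell (mKGM) system on Minkowski spacetime $\R^{1+3}$,
\begin{equation}\label{KGM}
\begin{cases}
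\partial_\alpha (F^\eps)^{\alpha\beta}=(\bJ^\eps)^\beta,\\
(\bD^\eps)^\alpha\bD^\eps_\alpha\Phi^\eps=\Phi^\eps .
\end{cases}
\end{equation}
The unknowns are a complex wave function $\Phi^\eps$ and a real potential $\bA^\eps$. The covariant derivative, the Faraday tensor, the momentum and the density are
\[
\bD^\eps_\alpha=\eps\partial_\alpha+i\bA^\eps_\alpha,\qquad
F^\eps=d\bA^\eps,\qquad
\bJ^\eps_\alpha=\Im\big(\overline{\Phi^\eps}\,\bD^\eps_\alpha\Phi^\eps\big),\qquad
\rho^\eps=|\Phi^\eps|^2 .
\]
The limit is a charged dust with four-velocity $\bU$ and density $\rho$. It solves the relativistic Euler-Maxwell (REM) system
\begin{equation}\label{REM}
\begin{cases}
\partial_\alpha F^{\alpha\beta}=\rho\bU^\beta,\qquad dF=0,\\
\partial_\alpha(\rho\bU^\alpha)=0,\\
\bU^\alpha\partial_\alpha\bU_\beta=F_{\alpha\beta}\bU^\alpha,\\
\bU^\alpha\bU_\alpha=-1 .
\end{cases}
\end{equation}
Salvi \cite[Theorem 2.1]{S} proved that, for well-prepared monokinetic data, $(\bJ^\eps,\rho^\eps,F^\eps)$ converges strongly to $(\rho\bU,\rho,F)$. We give a simpler proof of the whole of that theorem, including its existence statements.

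The modulated energy method is due to Brenier \cite{Br}. It was applied to the Schr\"odinger-Poisson system by Zhang \cite{Z}, and to nonlinear Klein-Gordon equations by Lin and Wu \cite{LW} and by Salvi \cite{S0}. Recently, Ben-Porat \cite{BP} treated the Maxwell-Schr\"odinger system, with convergence of the density in $H^{-1}$. Our debts to earlier work are detailed in Section~\ref{sec:conclusion}.

\subsection{Physical context}

The mass, the charge and the speed of light equal $1$, and $\eps\in(0,1)$ stands for the Planck constant.

\begin{nota}
Greek indices run from $0$ to $3$ and are moved with $g=\mathrm{diag}(-1,1,1,1)$. Latin indices run from $1$ to $3$. Four-vectors are bold, and we write $\bU=(U^0,U)$ and $\bJ=(J^0,J)$. The symbol $\nabla$ is the space gradient, and $|\cdot|$ is always the Euclidean norm of the components.
\end{nota}

The electric and magnetic parts of a $2$-form $F$ are defined by $F_{0i}=E_i$ and $F_{ij}=-\epsilon_{ijk}B_k$. The equations $\partial_\alpha F^{\alpha\beta}=\bJ^\beta$ and $dF=0$ then read
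\begin{equation}\label{Maxwell}
\partial_tE-\nabla\times B=-J,\qquad \partial_tB+\nabla\times E=0,\qquad \nabla\cdot E=J^0,\qquad \nabla\cdot B=0,
\end{equation}
and the space part of $F_{\alpha\beta}\bU^\alpha$ is the Lorentz force $U^0E+U\times B$.

\subsection{Modulated energy method}

As in \cite{S}, the distance between solutions of \eqref{KGM} and \eqref{REM} is measured by
\begin{equation}\label{H}
H^\eps_0(t)=\frac12\int_{\R^3}\Big(|(\bD^\eps-i\bU)\Phi^\eps|^2+|E^\eps-E|^2+|B^\eps-B|^2\Big)(t,x)\,dx .
\end{equation}
Two properties are needed. The \textbf{propagation property} says that a bound $H_0^\eps=O(\eps^2)$ persists in time. The \textbf{coercivity property} says that this bound forces the observables to converge.

\subsection{Assumptions on the initial data}

We fix $c_0>0$ and $\kappa>0$. We solve \eqref{KGM} in the temporal gauge $\bA^\eps_0=0$, where $E^\eps=\partial_tA^\eps$ and $B^\eps=-\nabla\times A^\eps$. Its energy density is
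\[
e^\eps=\tfrac12\big(|\bD^\eps\Phi^\eps|^2+|\Phi^\eps|^2+|E^\eps|^2+|B^\eps|^2\big).
\]

\begin{defi}\label{def:KGM}
A family of data $(\Phi^\eps,A^\eps,\bD^\eps_0\Phi^\eps,E^\eps)|_{t=0}=(\varphi^\eps,\mathscr A^\eps,\pi^\eps,\mathscr E^\eps)\in H^5\times H^5\times H^4\times H^4$ for \eqref{KGM} is \emph{well-prepared} if, for every $\eps\in(0,1)$,
\[
\nabla\cdot\mathscr E^\eps=\Im(\varphi^\eps\overline{\pi^\eps}),\qquad
\int_{\R^3}(1+|x|^2)^\kappa e^\eps(0,x)\,dx\le c_0 .
\]
\end{defi}

\begin{defi}\label{def:REM}
Data $(U^0,U,E,B,\rho)|_{t=0}=(\mathscr U^0,\mathscr U,\mathscr E,\mathscr B,\varrho)$ for \eqref{REM} are \emph{well-prepared} if
\begin{gather*}
\|(\mathscr U^0-1,\mathscr U,\mathscr E,\mathscr B)\|_{H^4}+\|\varrho\|_{H^3}\le c_0,\\
\mathscr U^0=\sqrt{1+|\mathscr U|^2},\qquad \varrho\ge0,\qquad \nabla\cdot\mathscr E=\mathscr U^0\varrho,\qquad \nabla\cdot\mathscr B=0 .
\end{gather*}
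\end{defi}

\begin{rem}
These are the definitions of \cite{S}, with two misprints corrected. First, since $U^0\ge1$, the Sobolev norms must be those of $U^0-1$ rather than $U^0$, both here and in the theorem. Second, the Gauss constraint for REM is printed there with the opposite sign. The sign above is forced by \eqref{REM} and $E_i=F_{0i}$, and it agrees with the constraint for mKGM. For the sign of $B$ we follow the matrix of $F$ displayed in \cite{S}; changing it for both systems does not affect the statement.
\end{rem}

\begin{nota}\label{nota:X}
The constants $C_0$, and the time $T$ below, depend only on $c_0$ and $\kappa$. Estimates written with $O(\cdot)$ hold for small $\eps$, uniformly on $[0,T]$, and may also depend on the constant implicit in \eqref{hyp}. For $0\le k\le m$ we set
\[
X^m_k=\bigcap_{l=0}^kC^l([0,T],H^{m-l}(\R^3)),\qquad X^m=X^m_m .
\]
Let $m\ge2$. By the Leibniz rule and the Sobolev inequalities, $X^m_k$ is stable under products and under composition with smooth functions vanishing at $0$, with the corresponding bounds. Moreover, elements of $X^m$ have bounded continuous spacetime derivatives up to order $m-2$.
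\end{nota}

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:main} states the theorem and the two lemmas behind it.
\item Sections~\ref{sec:KGM} and~\ref{sec:REM} construct the solutions of mKGM and REM.
\item Section~\ref{sec:identity} proves the multiplier identity.
\item Section~\ref{sec:proof} proves the theorem.
\item Section~\ref{sec:conclusion} compares the proof with earlier work.
\end{itemize}

\section{Main results}\label{sec:main}

\begin{thm}\label{main}
Assume that:
\begin{enumerate}
\item the data for \eqref{KGM} and \eqref{REM} are well-prepared in the sense of Definitions~\ref{def:KGM} and~\ref{def:REM};
\item their modulated energy satisfies
\begin{equation}\label{hyp}
H^\eps_0(0)=O(\eps^2).
\end{equation}
\end{enumerate}
Then there is $T>0$ such that the following holds.
\begin{enumerate}[label=\roman*)]
\item There are solutions of \eqref{REM} and \eqref{KGM} on $[0,T]$ with these data. They satisfy
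\begin{equation}\label{regREM}
\|(U^0-1,U,F)\|_{X^4}+\|\rho\|_{X^3}\le C_0
\end{equation}
and, for every $\eps\in(0,1)$,
\begin{equation}\label{regKGM}
(\Phi^\eps,\bA^\eps)\in X^5,\qquad \sup_{t\in[0,T]}\int_{\R^3}(1+|x|^2)^\kappa e^\eps(t,x)\,dx\le C_0 .
\end{equation}
\item Uniformly on $[0,T]$, we have $H^\eps_0(t)=O(\eps^2)$ and
\begin{equation}\label{conv}
\begin{gathered}
\|F^\eps-F\|_{L^2}=O(\eps),\\
\|\bJ^\eps-\rho\bU\|_{L^1}+\|\rho^\eps-\rho\|_{L^1}+\|\sqrt{\rho^\eps}-\sqrt\rho\|_{L^2}^2=O(\eps^\gamma),\qquad \gamma=\frac{2\kappa}{3+4\kappa}.
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

\subsection{Comment}

Theorem~\ref{main} contains \cite[Theorem 2.1]{S}. That theorem assumes in addition that $\||\varphi^\eps|-\sqrt\varrho\|_{L^2}=O(\eps)$, and it gives no rate for the density or the momentum.

No result of \cite{S} is used. We quote two classical existence theorems, stated below as Theorems~\ref{EM} and~\ref{Kato}. The first provides solutions of mKGM for fixed $\eps$, and is quoted for the same purpose in \cite{S}. The second is local existence for symmetric hyperbolic systems.

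\subsection{Idea of the proof}

For point i), Gauss's law eliminates $\rho$ from REM and leaves a symmetrizable first order system. Point ii) follows from two lemmas, which concern the solutions of point i).

\begin{lem}[Coercivity]\label{coer}
If $\sup_{[0,T]}H^\eps_0=O(\eps^2)$, then \eqref{conv} holds.
\end{lem}

\begin{lem}[Propagation]\label{propag}
For all $\eps\in(0,1)$ and $t\in[0,T]$, we have $H^\eps_0(t)\le C_0\big(H^\eps_0(0)+\eps^2\big)$.
\end{lem}

For the first lemma, the two Gauss laws express $U^0(\rho^\eps-\rho)$ as $\nabla\cdot(E^\eps-E)$ plus a term that is small in $L^1$. We test this equation against $\arctan(\rho^\eps-\rho)$, whose gradient is bounded in $L^2$.

For the second lemma, we write the Klein-Gordon equation in terms of $\cD=\bD^\eps-i\bU$. The mass term disappears and the equation becomes $\cD^\alpha\cD_\alpha\Phi^\eps=-2i\zeta$, where $\zeta$ is a transport operator applied to $\Phi^\eps$. We multiply by $\overline\zeta$ and take the real part, so that the right-hand side drops out.

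\section{Klein-Gordon-Maxwell system}\label{sec:KGM}

We use the following case of the global existence theorem for Yang-Mills-Higgs fields, with gauge group $U(1)$ and potential $\frac12|\Phi|^2$.

\begin{thm}[Eardley-Moncrief \cite{EM}]\label{EM}
Let $\eps=1$, and let $(\varphi,\mathscr A,\pi,\mathscr E)\in H^5\times H^5\times H^4\times H^4$ satisfy $\nabla\cdot\mathscr E=\Im(\varphi\overline\pi)$. Then \eqref{KGM} has a solution in the temporal gauge with these data, and $(\Phi,A)\in C^0(\R,H^5)\cap C^1(\R,H^4)$.
\end{thm}

\begin{prop}\label{prop:KGM}
For well-prepared data, \eqref{KGM} has global solutions. For every $T>0$ they satisfy \eqref{regKGM}, with $c_0\exp(\kappa T)$ in place of $C_0$.
\end{prop}

\begin{proof}
The pair $(\Phi^\eps,\bA^\eps)$ solves \eqref{KGM} if and only if $(\eps\Phi^\eps,\bA^\eps)(\eps t,\eps x)$ solves it with parameter $1$. Theorem~\ref{EM} therefore gives a global solution, which lies in $X^5_1$. We now drop the index $\eps$. The equations
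\[
\eps^2\partial_t^2\Phi=\bD_i\bD_i\Phi-\Phi,\qquad \partial_t^2A=-\nabla\times\nabla\times A-J
\]
show that $(\Phi,A)\in X^5_k$ implies $\partial_t^2(\Phi,A)\in X^3_k$ for $k\le3$. Hence $(\Phi,A)\in X^5$.

Multiply the Klein-Gordon equation by $\overline{\bD_0\Phi}$ and use $[\bD_0,\bD_i]=i\eps E_i$. Together with \eqref{Maxwell}, this gives the usual energy identities
\begin{align*}
\tfrac12\partial_t(|\bD\Phi|^2+|\Phi|^2)&=\partial_i\Re(\overline{\bD_0\Phi}\,\bD_i\Phi)+E\cdot J,\\
\tfrac12\partial_t(|E|^2+|B|^2)&=-\nabla\cdot(E\times B)-E\cdot J .
\end{align*}
Their sum has the form $\partial_te=\nabla\cdot p$ with $|p|\le e$. The bounded weight $w_N=\min(N,(1+|x|^2)^\kappa)$ satisfies $|\nabla w_N|\le\kappa w_N$, so $\frac d{dt}\int w_Ne\le\kappa\int w_Ne$. We apply Gronwall's lemma and let $N\to\infty$.
\end{proof}

\section{Relativistic Euler-Maxwell system}\label{sec:REM}

\begin{thm}[Kato \cite{K}; see also {\cite[Chapter 2]{M}}]\label{Kato}
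Consider the system $\partial_tW+M_j(W)\partial_jW=G(W)$ for $W(t,x)\in\R^n$, $x\in\R^3$, where $M_j$ and $G$ are smooth on $\R^n$ and $G(0)=0$. Suppose that there is a smooth symmetric positive definite matrix $S(W)$ such that every $S(W)M_j(W)$ is symmetric. Then for each $c>0$ there are $T,C>0$ such that any datum of $H^4$ norm at most $c$ gives a unique solution $W\in X^4_1$, and $\|W\|_{X^4_1}\le C$.
\end{thm}

The next proof is the relativistic version of an argument of Ben-Porat \cite[Section 2.1]{BP}; see also \cite{PC,Tr}.

\begin{prop}\label{prop:REM}
For well-prepared data there is $T=T(c_0)>0$ such that \eqref{REM} has a solution on $[0,T]$ satisfying \eqref{regREM}, $\rho\ge0$ and $U^0\ge1$.
\end{prop}

\begin{proof}
Set $U^0=\sqrt{1+|U|^2}$ and $v=U/U^0$, so that $|v|<1$. For $W=(U,E,B)\in\R^9$, consider
\begin{equation}\label{reduced}
\begin{cases}
\partial_tU+v\cdot\nabla U=E+v\times B,\\
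\partial_tE-\nabla\times B+v\,(\nabla\cdot E)=0,\\
\partial_tB+\nabla\times E+v\,(\nabla\cdot B)=0 .
\end{cases}
\end{equation}
Let $[a]$ be the antisymmetric matrix of $z\mapsto a\times z$. For $k\in\R^3$, the symbol of \eqref{reduced} and our choice of $S$ are
\[
k_jM_j=\begin{pmatrix}(v\cdot k)I&0&0\\0&vk^{\mathsf T}&-[k]\\0&[k]&vk^{\mathsf T}\end{pmatrix},\qquad
S=\begin{pmatrix}I&0&0\\0&I&[v]\\0&-[v]&I\end{pmatrix}.
\]
The matrix $S$ is symmetric and $S\ge(1-|v|)I>0$. Since $[v]v=0$ and $[v][k]=kv^{\mathsf T}-(v\cdot k)I$, we find
\[
S\,k_jM_j=\begin{pmatrix}(v\cdot k)I&0&0\\0&\Sigma&-[k]\\0&[k]&\Sigma\end{pmatrix},\qquad \Sigma=vk^{\mathsf T}+kv^{\mathsf T}-(v\cdot k)I,
\]
which is symmetric. Theorem~\ref{Kato} gives a solution $W\in X^4_1$. By \eqref{reduced}, a bound on $W$ in $X^4_l$ with $l\le3$ bounds $\partial_tW$ in $X^3_l$. Hence $\|W\|_{X^4}\le C_0$.

Taking divergences in \eqref{reduced}, we see that both $f=\nabla\cdot E$ and $f=\nabla\cdot B$ solve $\partial_tf+\nabla\cdot(fv)=0$. Along the trajectories of $v$ this is the linear equation $\dot f=-(\nabla\cdot v)f$. Therefore $\nabla\cdot B=0$ and $\nabla\cdot E\ge0$ on $[0,T]$.

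Define $\rho=(\nabla\cdot E)/U^0$. Then $\rho\ge0$, $\rho|_{t=0}=\varrho$, and \eqref{regREM} holds. The Maxwell equations \eqref{Maxwell} hold with $\bJ=\rho\bU$, and so does the continuity equation. Finally, $\bU^\alpha\partial_\alpha\bU_\beta-F_{\alpha\beta}\bU^\alpha$ has zero space part by \eqref{reduced}, and its contraction with $\bU^\beta$ vanishes. Its time component therefore vanishes too.
\end{proof}

\section{Modulated stress-energy identity}\label{sec:identity}

From now on we work with the solutions of Propositions~\ref{prop:KGM} and~\ref{prop:REM}, and we write $\Phi$ for $\Phi^\eps$. By Notation~\ref{nota:X}, all the computations below are classical. Moreover $\bU$, its derivatives of order at most two, and $\rho$ are bounded by $C_0$.

\begin{defi}
We set
\[
\cD_\alpha=\bD^\eps_\alpha-i\bU_\alpha,\qquad \bxi_\alpha=\cD_\alpha\Phi,\qquad \Xi=F^\eps-F,\qquad \sigma=\rho^\eps-\rho,
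\]
and we call $\cE,\cB$ the electric and magnetic parts of $\Xi$. Thus $H^\eps_0=\int h\,dx$, where $h=\frac12(|\bxi|^2+|\cE|^2+|\cB|^2)$. We also set
\[
\bj_\alpha=\Im(\overline\Phi\bxi_\alpha)=\bJ^\eps_\alpha-\rho^\eps\bU_\alpha,\qquad
\theta=\tfrac12\partial_\alpha\bU^\alpha,\qquad
\zeta=\bU^\alpha\bxi_\alpha+\eps\theta\Phi .
\]
\end{defi}

Subtracting the Maxwell equations of the two systems gives
\begin{equation}\label{dMax}
\partial_\alpha\Xi^{\alpha\beta}=\bj^\beta+\sigma\bU^\beta,\qquad d\Xi=0 .
\end{equation}
Since $\bA^\eps-\bU$ is real, any two complex functions $f_1,f_2$ satisfy
\begin{equation}\label{Leibniz}
\eps\partial_\alpha(\overline{f_1}f_2)=\overline{\cD_\alpha f_1}\,f_2+\overline{f_1}\,\cD_\alpha f_2 .
\end{equation}

\begin{prop}\label{prop:identity}
Let $\tau_{\alpha\beta}=\Xi_{\alpha\mu}\Xi_\beta{}^\mu-\frac14g_{\alpha\beta}\Xi_{\mu\nu}\Xi^{\mu\nu}$ and $q=\overline{\bxi^\alpha}\bxi_\alpha$. The current
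\[
\bP_\alpha=\Re(\overline\zeta\bxi_\alpha)-\tfrac12q\,\bU_\alpha+\tau_{\alpha\beta}\bU^\beta
\]
satisfies
\begin{equation}\label{identity}
\partial^\alpha\bP_\alpha=\big(\Re(\overline{\bxi_\alpha}\bxi_\beta)+\tau_{\alpha\beta}\big)\,\partial^\alpha\bU^\beta+\eps\,\Re(\overline\Phi\bxi_\alpha)\,\partial^\alpha\theta .
\end{equation}
\end{prop}

\begin{proof}
Expand $\Phi=(\cD^\alpha+i\bU^\alpha)(\cD_\alpha+i\bU_\alpha)\Phi$ and use $\bU^\alpha\bU_\alpha=-1$. The result is
\begin{equation}\label{shifted}
\cD^\alpha\bxi_\alpha=-2i\zeta .
\end{equation}
Next, $[\cD_\alpha,\cD_\beta]=i\eps(F^\eps_{\alpha\beta}-\partial_\alpha\bU_\beta+\partial_\beta\bU_\alpha)$. By \eqref{REM}, we have $\bU^\beta\partial_\alpha\bU_\beta=0$ and $\bU^\beta\partial_\beta\bU_\alpha=-F_{\alpha\beta}\bU^\beta$. Hence $\bU^\beta[\cD_\alpha,\cD_\beta]=i\eps\,\Xi_{\alpha\beta}\bU^\beta$, and so
\[
\cD_\alpha\zeta=(\bU^\beta\cD_\beta+\eps\theta)\bxi_\alpha+i\eps\,\Xi_{\alpha\beta}\bU^\beta\Phi+\eps(\partial_\alpha\bU^\beta)\bxi_\beta+\eps^2(\partial_\alpha\theta)\Phi .
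\]
Multiply this by $\eps^{-1}\overline{\bxi^\alpha}$ and take the real part. By \eqref{shifted} we have $\Re(\overline\zeta\,\cD^\alpha\bxi_\alpha)=0$, so by \eqref{Leibniz} the left-hand side becomes $\partial^\alpha\Re(\overline\zeta\bxi_\alpha)$. On the right, the first term becomes $\frac12\bU^\beta\partial_\beta q+\theta q=\frac12\partial^\alpha(q\bU_\alpha)$. In the second term we use $\Re(i\Phi\overline{\bxi^\alpha})=\bj^\alpha$. We obtain
\begin{equation}\label{matter}
\partial^\alpha\big(\Re(\overline\zeta\bxi_\alpha)-\tfrac12q\bU_\alpha\big)
=\Xi_{\alpha\beta}\,\bj^\alpha\bU^\beta+\Re(\overline{\bxi_\alpha}\bxi_\beta)\,\partial^\alpha\bU^\beta+\eps\Re(\overline\Phi\bxi_\alpha)\,\partial^\alpha\theta .
\end{equation}
For the field, \eqref{dMax} gives
\[
\partial^\alpha\tau_{\alpha\beta}=\Xi_{\beta\mu}\partial_\alpha\Xi^{\alpha\mu}-\tfrac12\Xi^{\alpha\mu}(\partial_\alpha\Xi_{\mu\beta}+\partial_\mu\Xi_{\beta\alpha}+\partial_\beta\Xi_{\alpha\mu})=\Xi_{\beta\mu}(\bj^\mu+\sigma\bU^\mu).
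\]
As $\Xi$ is antisymmetric, $\sigma$ disappears upon contraction with $\bU^\beta$:
\begin{equation}\label{field}
\partial^\alpha(\tau_{\alpha\beta}\bU^\beta)=-\Xi_{\alpha\beta}\,\bj^\alpha\bU^\beta+\tau_{\alpha\beta}\,\partial^\alpha\bU^\beta .
\end{equation}
The sum of \eqref{matter} and \eqref{field} is \eqref{identity}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Existence and regularity of the solutions}

Take $T$ from Proposition~\ref{prop:REM}. Then point i) is given by Propositions~\ref{prop:KGM} and~\ref{prop:REM}. In particular, on $[0,T]$,
\begin{equation}\label{mass}
\|\Phi\|_{L^2}\le C_0,\qquad \int_{|x|>R}\rho^\eps\,dx\le C_0R^{-2\kappa}\quad\text{for all }R\ge1 .
\end{equation}

\subsection{Proof of the coercivity property}

\begin{proof}[Proof of Lemma~\ref{coer}]
Fix $t\in[0,T]$. Here $C$ denotes constants independent of $t$, $\eps$ and $R$. The assumption and \eqref{mass} give
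\[
\|\Xi\|_{L^2}+\|\bxi\|_{L^2}\le C\eps,\qquad \|\bj\|_{L^1}\le\|\Phi\|_{L^2}\|\bxi\|_{L^2}\le C\eps .
\]
This proves the estimate on $F^\eps-F$. We also have $\bJ^\eps-\rho\bU=\bj+\sigma\bU$ and $|\sqrt{\rho^\eps}-\sqrt\rho|^2\le|\sigma|$. It therefore suffices to show that $\|\sigma\|_{L^1}\le C\eps^\gamma$.

Let $\psi=\arctan\sigma$, which belongs to $H^1$. By \eqref{Leibniz}, $\eps\partial_i\rho^\eps=2\Re(\overline\Phi\bxi_i)$. Since $\rho$ is bounded, $|\Phi|=\sqrt{\sigma+\rho}\le C(1+\sigma^2)$. Hence
\[
|\nabla\psi|=\frac{|\nabla\rho^\eps-\nabla\rho|}{1+\sigma^2}\le C\eps^{-1}|\bxi|+|\nabla\rho|,
\qquad\text{so that}\qquad\|\nabla\psi\|_{L^2}\le C .
\]
The time component of \eqref{dMax} is $U^0\sigma=\nabla\cdot\cE-\bj^0$. We test it against $\psi$, using $U^0\ge1$, $\sigma\psi\ge0$ and $|\psi|\le2$:
\begin{equation}\label{test}
\int_{\R^3}\sigma\psi\,dx\le\|\cE\|_{L^2}\|\nabla\psi\|_{L^2}+2\|\bj\|_{L^1}\le C\eps .
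\end{equation}
Let $0<\delta\le1$. Where $|\sigma|\ge\delta$ we have $|\psi|\ge\delta/2$, so $|\sigma|\le\delta+2\sigma\psi/\delta$ everywhere. For $R\ge1$, the choice $\delta=\eps^{1/2}R^{-3/2}$ and \eqref{test} give
\begin{equation}\label{local}
\int_{|x|\le R}|\sigma|\,dx\le C\big(R^3\delta+\eps/\delta\big)\le CR^{3/2}\eps^{1/2}.
\end{equation}
In particular $\rho^\eps(t)\to\rho(t)$ in $L^1_{\mathrm{loc}}$, so $\rho(t)$ inherits the tail bound in \eqref{mass}. Therefore
\[
\|\sigma\|_{L^1}\le C\big(R^{3/2}\eps^{1/2}+R^{-2\kappa}\big).
\]
For $R=\eps^{-1/(3+4\kappa)}$, both terms equal $\eps^\gamma$.
\end{proof}

\subsection{Proof of the propagation property}

\begin{proof}[Proof of Lemma~\ref{propag}]
Let $Q(t)=\int_{\R^3}\bP_0\,dx$. Since $\tau_{00}=\frac12(|\cE|^2+|\cB|^2)$ and $\tau_{0i}=-(\cE\times\cB)_i$, we have
\[
\bP_0=U^0h+U^i\big(\Re(\overline{\bxi_i}\bxi_0)-(\cE\times\cB)_i\big)+\eps\theta\,\Re(\overline\Phi\bxi_0).
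\]
The middle term is at most $|U|h$ in absolute value, and $U^0-|U|=(U^0+|U|)^{-1}\ge C_0^{-1}$. By \eqref{mass}, the integral of the last term is at most $C_0\eps\sqrt{H^\eps_0}$ in absolute value. Young's inequality then gives
\begin{equation}\label{equiv}
H^\eps_0\le C_0(Q+C_0\eps^2),\qquad Q\le C_0(H^\eps_0+\eps^2).
\end{equation}
The current $\bP$ and its first derivatives belong to $C^0([0,T],L^1)$, so we may integrate \eqref{identity} over $\R^3$. Its right-hand side is bounded by $C_0(h+\eps|\Phi||\bxi|)$. Hence $|Q'|\le C_0(H^\eps_0+\eps^2)$, and by \eqref{equiv}
\[
H^\eps_0(t)\le C_0\big(H^\eps_0(0)+\eps^2\big)+C_0\int_0^tH^\eps_0(s)\,ds .
\]
Gronwall's lemma ends the proof.
\end{proof}

\subsection{Sum up}

Assumption \eqref{hyp} and Lemma~\ref{propag} give $\sup_{[0,T]}H^\eps_0=O(\eps^2)$. Lemma~\ref{coer} then gives \eqref{conv}. This proves point ii), and Theorem~\ref{main}. \qed

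\section{Conclusion}\label{sec:conclusion}

We compare each step with \cite{S}, which contains the only earlier proof known to us, and we indicate where the ideas come from.

\begin{itemize}
\item \textbf{Existence for REM.} In \cite{S}, an apparent loss of one derivative is repaired by commuting a wave equation for $F$ with the flow and by elliptic estimates. In \eqref{reduced} there is no such loss. We claim no novelty for this step. Perlick and Carr \cite{PC} eliminated the density by Gauss's law and proved strong hyperbolicity of the resulting system. The matrix $S$ comes from Trakhinin's secondary symmetrization of the Maxwell equations \cite{Tr}. Ben-Porat \cite{BP} used the same system and symmetrizer for a non-relativistic fluid, under the assumption $|v|<1$. That condition is automatic here.

\item \textbf{Propagation.} The idea of measuring the modulated energy in the frame of $\bU$ is Salvi's \cite{S0,S}. Our functional $Q$ equals his $H^\eps_{\bU}-G^\eps$, and the weighted energy bound of Section~\ref{sec:KGM} also follows \cite{S}. There the evolution of $H^\eps_{\bU}$ is obtained by subtracting the two stress-energy tensors and cancelling the linear remainders. The last of these requires an identity for $\sqrt{\rho^\eps}\,\Box\sqrt{\rho^\eps}$ and an integration by parts in time. Here the classical form of multiplier, a vector field plus half its divergence, is applied to the shifted equation \eqref{shifted}. The only linear terms to cancel are the opposite ones in \eqref{matter} and \eqref{field}. We never divide by $\rho^\eps$ or differentiate its square root, so vacuum needs no special care.

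\item \textbf{Coercivity.} The observation that $H^\eps_0=O(\eps^2)$ controls the gradient of the density is also Salvi's. In \cite{S} it is combined with the Fr\'echet-Kolmogorov and Ascoli theorems, and the limit is identified through uniqueness of weak solutions to the continuity equation. The estimate \eqref{test} replaces all of this. Testing against a bounded monotone function of the unknown is a standard device for equations with $L^1$ data; see for instance \cite{BG}. Since Gauss's law holds at every time, no assumption on the initial density has to be propagated.
\end{itemize}

\end{document}
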